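\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\refl}{refl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On Short Proofs of the Axiality Bounds for Plane Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The axiality of a plane convex body is the largest fraction of its area occupied by a subset that is symmetric about a line. Goenka, Moore, Sun, and White showed that the axiality is always at least $\frac{2}{41}(10+3\sqrt2)\approx 0.69476$, and found thin quadrilaterals whose axiality tends to $\frac13(\sqrt2+1)\approx 0.80474$. We give short, self-contained proofs of both statements, and raise the lower bound to $7/10$. For the lower bound, we start from a narrowest strip containing three fifths of the area. For the quadrilaterals, we pass to the thin limit before computing any overlap, which leaves two integrals of linear functions.
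\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A convex body with no symmetry of its own still contains large symmetric subsets. The relative size of the largest one is among the oldest measures of symmetry in convex geometry; Gr\"unbaum's survey \cite{Gru} describes many others.

Write $|\cdot|$ for area, or for length in the case of an interval, and $\refl_\ell$ for the reflection in a line $\ell$. The \emph{axiality} of a convex body $K\subset\R^2$ and its infimum over all such bodies are
\begin{equation*}
    \sym_1(K)=\max_{\ell}\frac{|K\cap\refl_\ell(K)|}{|K|}
    \qquad\text{and}\qquad
    \sigma(2,1)=\inf_K \sym_1(K)\, ,
\end{equation*}
in the notation of \cite{GMSW}.

For reflections in points, the corresponding infimum is $2/3$ by the Kovner--Besicovitch theorem \cite{Bes}. For reflections in lines, sharp results are known in special classes. The infimum is $2(\sqrt2-1)$ among centrally symmetric bodies, by work of Nohl \cite{Noh}, and also among triangles, by work of Buda and Mislow \cite{BM}. For general bodies, Krakowski \cite{Kra} proved $\sigma(2,1)\ge 5/8$, Lassak \cite{Las} proved $\sigma(2,1)\ge 2/3$, and Choi \cite{Cho} found by computer an example with axiality about $0.81584$. The best bounds we know of are due to Goenka, Moore, Sun, and White \cite[Theorem~1.1]{GMSW}, who proved that
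\begin{equation*}
    \tfrac{2}{41}(10+3\sqrt2)\le\sigma(2,1)\le\tfrac13(\sqrt2+1)\, ,
\end{equation*}
the upper bound being the limit of the axialities of a sequence of quadrilaterals. We give a simpler proof of their theorem, in a slightly stronger form.

\begin{theorem}
\label{thm:main}
Every convex body $K\subset\R^2$ satisfies $\sym_1(K)\ge 7/10$. The axiality of the quadrilateral $Q_\ve$ with vertices $(0,0)$, $(\sqrt2,0)$, $(\sqrt2,(2-\sqrt2)\ve)$, and $(1,\ve)$ tends to $\frac13(\sqrt2+1)$ as $\ve\to0^+$. In particular,
\begin{equation*}
    \tfrac{2}{41}(10+3\sqrt2)<\tfrac{7}{10}\le\sigma(2,1)\le\tfrac13(\sqrt2+1)\, .
\end{equation*}
\end{theorem}

The lower bound in \cite{GMSW} starts from Lassak's theorem that every convex body has an inscribed axially regular hexagon. Either this hexagon, enlarged by isosceles triangles, is already large enough, or the body is close to a triangle formed by three of its sides, and the Buda--Mislow theorem applies. The two alternatives are balanced by a program in eight variables, which is solved in four cases with the help of linear programming duality. We keep their dichotomy, their isosceles triangles, and their way of transferring symmetry from a nearby triangle. The comparison of a body with the extended sides of an inscribed hexagon goes back to \cite{Bes,Las}. What changes is that Lassak's theorem is replaced by a first-variation argument for strips, and the program by two tangent lines to a single concave function. We also prove the bound needed for triangles, so that no result cited above is used as an input.

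The quadrilaterals $Q_\ve$ are, up to similarity, those of \cite{GMSW}. There the overlap is analyzed for positive $\ve$, in five ranges of angles with further subcases for the position of the axis. We instead stretch $Q_\ve$ to a fixed quadrilateral and let $\ve\to0$ first. The reflections then degenerate to affine maps of two kinds, and each kind is handled by one integral.

Section~\ref{subsec:lower} contains the lower bound and Section~\ref{subsec:upper} the upper bound.

\section{Axiality in the plane}
\label{sec:axiality}

The two halves of this section are independent. In both, we bound $\sym_1(K)|K|$ from below by the area of a subset of $K$ that is symmetric about a line.

\subsection{Lower bound}
\label{subsec:lower}

Inscribed rectangles are a classical tool for approximating convex bodies \cite{Rad}. We need one for which two opposite caps have a prescribed total area. The variation used to find it is the one behind the classical fact that chords cutting off a constant area touch their envelope at their midpoints; see \cite{Sch} for a related integral formula for inscribed rectangles. A \emph{strip} is the closed region between two parallel lines.

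\begin{lemma}
\label{lem:strip}
Let $K\subset\R^2$ be a strictly convex body and let $0<s<1$. There is a strip $S$ with $|K\cap S|=s|K|$ whose boundary lines meet $\partial K$ in the four vertices of a rectangle.
\end{lemma}

\begin{proof}
By compactness, there is a narrowest strip $S$ with $|K\cap S|=s|K|$. A strip of the same width containing more area could be narrowed, so no rigid motion of $K$ increases $|K\cap S|$. Take $S$ to be vertical, and let $I$ and $J$ be the intervals of $y$-coordinates in which $K$ meets its left and right boundary lines.

By strict convexity, the length of the vertical section of $K$ at $x$ is continuous for all $x\in\R$. Translating $K$ horizontally therefore changes $|K\cap S|$ at the rate $|I|-|J|$, whence $|I|=|J|$. This length is positive because $0<s<1$, so both lines meet the interior of $K$. Rotation about the origin moves the point $(x,y)$ with horizontal velocity $-y$, and so changes $|K\cap S|$ at the rate $\int_J y\,dy-\int_I y\,dy$. This rate also vanishes. Thus $I$ and $J$ have the same length and the same midpoint, that is, $I=J$.
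\end{proof}

The next lemma combines the bound of Buda and Mislow \cite{BM} with the observation in \cite[Lemma~2.1]{GMSW}.

\begin{lemma}
\label{lem:triangle}
For every convex body $K\subset\R^2$ and every triangle $T$,
\begin{equation*}
    \sym_1(K)|K|\ge 2(\sqrt2-1)|T|-2|T\setminus K|\, .
\end{equation*}
\end{lemma}

\begin{proof}
Deleting $T\setminus K$ and its mirror image from a symmetric subset of $T$ leaves a symmetric subset of $K$. It is therefore enough to show that $\sym_1(T)\ge 2(\sqrt2-1)=2/(1+\sqrt2)$. After a similarity, a longest side of $T$ joins $A=(0,0)$ to $B=(1,0)$, and the third vertex is $C=(c,h)$ with $c\ge1/2$ and $h>0$.

If $c\ge1/\sqrt2$, then the length $r$ of $\overline{AC}$ lies in $[1/\sqrt2,1]$. The angle bisector at $A$ cuts off a triangle with side $\overline{AC}$ and area $\frac{r}{1+r}|T|$, whose mirror image in the bisector lies in $T$. Hence $\sym_1(T)\ge 2r/(1+r)\ge2/(1+\sqrt2)$.

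Suppose $c<1/\sqrt2$. The horizontal chord of $T$ at height $th$ has length $1-t$, and its midpoint has $x$-coordinate $\frac12+(c-\frac12)t$. Reflecting in the vertical line through the midpoint of the chord with parameter $t_0=1/(1+2c)\le 1/2$ gives
\begin{equation*}
    \sym_1(T)\ge 2\int_0^{2t_0}\big(1-t-(2c-1)|t-t_0|\big)\,dt=2t_0>\frac{2}{1+\sqrt2}\, . \qedhere
\end{equation*}
\end{proof}

\begin{prop}
\label{prop:lower}
$\sigma(2,1)\ge 7/10$.
\end{prop}

\begin{proof}
Every convex body contains strictly convex bodies of area arbitrarily close to its own, so it suffices to treat a strictly convex body $K$. Suppose that $\sym_1(K)<7/10$.

Apply Lemma~\ref{lem:strip} with $s=3/5$. Choose perpendicular coordinate axes, with a separate unit of length on each, so that the rectangle is $[0,1]^2$ and the strip is $0\le x\le1$. This multiplies all areas by the same factor, so Lemma~\ref{lem:triangle} remains valid, and $(x,y)\mapsto(x,1-y)$ is still a Euclidean reflection.

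Let $V=|K|$, and let $a$ and $b$ be the areas of the caps of $K$ above $y=1$ and below $y=0$. We may assume $a\ge b$. These two lines meet $K$ exactly in sides of the square, so by convexity both caps lie in the strip. Let $w(y)$ be the length of the horizontal chord of $K$ at height $y$, let $M$ and $N$ be the left and right endpoints of the chord at height $1/2$, and define $k$ by $w(1/2)=1+k/2$. The integral of a concave function over $[0,1]$ is at most its value at $1/2$. Since the area of $K$ outside the strip is $\int_0^1 (w-1)\,dy=2V/5$, we have
\begin{equation}
\label{eq:strip}
    1+a+b=\frac35V \qquad\text{and}\qquad k\ge\frac45V\, .
\end{equation}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=3.3]
\fill[blue!12] (0,0)--(0.5,-0.049)--(1,0)--(1.5,0.5)--(1,1)--(0.5,1.049)--(0,1)--(-0.35,0.5)--cycle;
\draw (0,0) rectangle (1,1);
\draw[dashed] (-0.7,0)--(2,0)--(0.412,1.588)--cycle;
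\draw[dotted] (-0.35,0.5)--(1.5,0.5);
\draw[thick,purple] (0,0) .. controls (0.278,-0.097) and (0.611,-0.097) .. (1,0)
 .. controls (1.381,0.095) and (1.547,0.262) .. (1.5,0.5)
 .. controls (1.47,0.651) and (1.303,0.818) .. (1,1)
 .. controls (0.6,1.24) and (0.267,1.24) .. (0,1)
 .. controls (-0.203,0.817) and (-0.32,0.651) .. (-0.35,0.5)
 .. controls (-0.397,0.265) and (-0.281,0.098) .. (0,0);
\fill (0,0) circle (0.018) (1,0) circle (0.018) (1,1) circle (0.018)
      (0,1) circle (0.018) (-0.35,0.5) circle (0.018) (1.5,0.5) circle (0.018);
\node[left] at (-0.37,0.53) {$M$};
\node[right] at (1.52,0.55) {$N$};
\node[above left] at (0,1) {\small $(0,1)$};
\node[above right] at (1,1) {\small $(1,1)$};
\node[below left] at (0,0) {\small $(0,0)$};
\node[below right] at (1,0) {\small $(1,0)$};
\node at (0.43,1.38) {$T$};
\node[purple] at (1.42,0.85) {$K$};
\end{tikzpicture}
\caption{The body $K$, the symmetric octagon (shaded), and the triangle $T$ (dashed).}
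\label{fig:lower}
\end{figure}

\noindent\textbf{Step 1: a symmetric octagon.}
By the same property of concave functions, the two caps have heights at least $a$ and $b$ at $x=1/2$. Hence $K$ contains the square together with the four isosceles triangles on its sides with apexes $M$, $N$, $(\frac12,1+b)$, and $(\frac12,-b)$; see Figure~\ref{fig:lower}. This octagon is symmetric about $y=1/2$, so its area satisfies
\begin{equation}
\label{eq:octagon}
    1+\frac k4+b<\frac{7}{10}V\, .
\end{equation}
Since $k/4\ge V/5$, it follows from \eqref{eq:strip} and \eqref{eq:octagon} that
\begin{equation}
\label{eq:large}
    V>2\, ,\qquad k>\frac85\, ,\qquad a>\frac k4-\frac V{10}\ge\frac k8\, .
\end{equation}

\vspace{5pt}
\noindent\textbf{Step 2: a nearby triangle.}
Let $T$ be the triangle bounded by the line $y=0$, the line through $M$ and $(0,1)$, and the line through $N$ and $(1,1)$. Its chord at height $y$ has length $L(y)=1+k(1-y)$, so $|T|=1+\frac k2+\frac1{2k}$, the last term being the area above $y=1$. By convexity, the horizontal section of $K$ contains that of $T$ for $1/2\le y\le1$, and is contained in it for all other $y\ge0$. Thus $V=|T|+b+u-v$, where
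\begin{equation*}
    u=\int_{1/2}^1(w-L)\,dy
    \qquad\text{and}\qquad
    v=|T\setminus K|=\int_0^{1/2}(L-w)\,dy+\Big(\frac1{2k}-a\Big)\, .
\end{equation*}

We claim that $v\ge4u$. The function $w-L$ is concave on the projection of $K$ to the $y$-axis, and vanishes at its interior points $1/2$ and $1$. Supporting lines at these points give $p,q\ge0$ such that, on this projection,
\begin{equation*}
    w(y)-L(y)\le p\big(y-\tfrac12\big)
    \qquad\text{and}\qquad
    w(y)-L(y)\le q(1-y)\, .
\end{equation*}
Integrating the first bound over $[\frac12,\frac34]$ and the second over $[\frac34,1]$ gives $u\le(p+q)/32$. The first bound also gives $\int_0^{1/2}(L-w)\,dy\ge p/8$. The second says that $w(y)\le1-(k+q)(y-1)$, so $a\le\frac{1}{2(k+q)}$. Rearranging this and using \eqref{eq:large}, we get
\begin{equation}
\label{eq:tip}
    \frac1{2k}-a\ge\frac{qa}{k}\ge\frac q8\, .
\end{equation}
Hence $v\ge(p+q)/8\ge4u$, as claimed, and so
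\begin{equation}
\label{eq:missing}
    |T\setminus K|\le\frac43(v-u)=\frac43\big(|T|+b-V\big)\, .
\end{equation}

\vspace{5pt}
\noindent\textbf{Step 3: comparing the two.}
By \eqref{eq:large} and \eqref{eq:tip} we have $k/8<a\le1/(2k)$, so $8/5<k<2$. In this range $(2-k)^2/(8k)<1/80<V/100$, and \eqref{eq:octagon} yields
\begin{equation*}
    |T|+\frac32b=\frac32\Big(1+\frac k4+b\Big)+\frac{(2-k)^2}{8k}<1.06\,V\, .
\end{equation*}
Finally, $\frac83-2(\sqrt2-1)<1.84$ and $\frac83<1.84\cdot\frac32$, so Lemma~\ref{lem:triangle} and \eqref{eq:missing} give
\begin{equation*}
    \sym_1(K)V\ge2(\sqrt2-1)|T|-\frac83\big(|T|+b-V\big)
    \ge\frac83V-1.84\Big(|T|+\frac32b\Big)>0.71\,V\, .
\end{equation*}
This contradicts the assumption $\sym_1(K)<7/10$.
\end{proof}

\subsection{Upper bound}
\label{subsec:upper}

Let $D_\ve(x,y)=(x,\ve y)$. Then $Q_\ve=D_\ve(Q)$, where
\begin{equation*}
    Q=\big\{(x,y):0\le x\le\sqrt2,\ 0\le y\le f(x)\big\}\, ,\qquad f(x)=\min\{x,2-x\}\, .
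\end{equation*}
Since $|Q|=2(\sqrt2-1)$, the ratio $\frac13(\sqrt2+1)$ corresponds to an overlap of area exactly $2/3$ in $Q$. We first bound the overlap for the two kinds of maps that will arise as limits of reflections. The division of an interval in the ratio $1:2:1$ below is borrowed from the classical theory of best $L^1$ approximation by affine functions.

\begin{lemma}
\label{lem:limit}
Let $\rho$ be an involution of $\R^2$ of one of the forms
\begin{equation*}
    \rho(x,y)=(x,\,g(x)-y)\qquad\text{or}\qquad\rho(x,y)=(c-x,\,g(x)+y)\, ,
\end{equation*}
where $g$ is an affine function and $c\in\R$. Then $|Q\cap\rho(Q)|\le2/3$.
\end{lemma}

\begin{proof}
The convex set $P=Q\cap\rho(Q)$ is invariant under $\rho$, and we may assume it is nonempty. Let $I\subseteq[0,\sqrt2]$ be its projection to the $x$-axis, and let $m(x)$ be the length of its vertical section at $x\in I$.

\vspace{5pt}
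\noindent\textbf{Case 1: $\rho$ has the first form.}
The section at $x$ is $[0,f(x)]\cap[g(x)-f(x),g(x)]$, so $m\le g$ and $m\le2f-g$ on $I$. Write $I=[t,t+4h]$. Use the first bound on the middle half of $I$ and the second on the two outer quarters. The terms involving $g$ cancel, because an affine function has the same integral over these two sets. Therefore
\begin{equation*}
    |P|\le2\int_t^{t+h}x\,dx+2\int_{t+3h}^{t+4h}(2-x)\,dx=2h(2-3h)\le\frac23\, .
\end{equation*}

\vspace{5pt}
\noindent\textbf{Case 2: $\rho$ has the second form.}
Now $m(x)=m(c-x)$, so $m$ is symmetric about the midpoint of $I$. Write $I=[t-2h,t]$, where $0\le t\le\sqrt2$. Since $m(x)\le x$,
\begin{equation*}
    |P|\le2\int_{t-2h}^{t-h}x\,dx=h(2t-3h)\le\frac{t^2}3\le\frac23\, . \qedhere
\end{equation*}
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[xscale=5,yscale=3]
\fill[blue!12] (0.4714,0)--(1.4142,0)--(1.4142,0.4714)--(0.9428,0.9428)--(0.4714,0.4714)--cycle;
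\draw[thick,purple] (0,0)--(1.4142,0)--(1.4142,0.5858)--(1,1)--cycle;
\draw[dashed] (0.9428,-0.05)--(0.9428,1.08);
\node[below] at (0,0) {\small $(0,0)$};
\node[below right] at (1.4142,0) {\small $(\sqrt2,0)$};
\node[right] at (1.4142,0.5858) {\small $(\sqrt2,2-\sqrt2)$};
\node[above right] at (1,1) {\small $(1,1)$};
\node[below] at (0.9428,-0.05) {\small $x=2\sqrt2/3$};
\end{tikzpicture}
\caption{The quadrilateral $Q$ and a symmetric pentagon of area $2/3$.}
\label{fig:upper}
\end{figure}

\begin{prop}
\label{prop:upper}
$\lim_{\ve\to0^+}\sym_1(Q_\ve)=\frac13(\sqrt2+1)$.
\end{prop}

\begin{proof}
Let $\ell_\ve$ be an optimal line for $Q_\ve$, and put
\begin{equation*}
    \rho_\ve=D_\ve^{-1}\circ\refl_{\ell_\ve}\circ D_\ve\, ,\qquad P_\ve=Q\cap\rho_\ve(Q)\, .
\end{equation*}
Then $\sym_1(Q_\ve)=|P_\ve|/|Q|$, and we must show that $|P_\ve|\to2/3$.

The pentagon given by $\frac{\sqrt2}3\le x\le\sqrt2$ and $0\le y\le\min\{x,\frac{4\sqrt2}3-x\}$ lies in $Q$ and has area $2/3$; see Figure~\ref{fig:upper}. Its image under $D_\ve$ is symmetric about $x=2\sqrt2/3$, which is the vertical axis found in \cite{GMSW}. Hence $|P_\ve|\ge2/3$ for every $\ve>0$.

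The map $\rho_\ve$ is an affine involution whose linear part is
\begin{equation*}
    \begin{pmatrix}\cos\theta&\ve\sin\theta\\ \ve^{-1}\sin\theta&-\cos\theta\end{pmatrix}
\end{equation*}
for some $\theta=\theta(\ve)$. The convex set $P_\ve$ lies in the strip $0\le y\le1$, so it contains a horizontal segment of length $2/3$. The image of this segment under $\rho_\ve$ also lies in $P_\ve$, which forces $\ve^{-1}|\sin\theta|\le3/2$. Thus, as $\ve\to0$, we have $\sin\theta\to0$ and the linear parts stay bounded. The translation parts stay bounded too, since $\rho_\ve$ maps some point of $Q$ into $Q$.

Consequently, every sequence $\ve\to0$ has a subsequence along which $\rho_\ve$ converges to an affine involution $\rho$, with linear part
\begin{equation*}
    \begin{pmatrix}1&0\\ \gamma&-1\end{pmatrix}
    \qquad\text{or}\qquad
    \begin{pmatrix}-1&0\\ \gamma&1\end{pmatrix}
\end{equation*}
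for some $\gamma\in\R$. In the first case $\rho$ adds a constant to the $x$-coordinate, and this constant is zero because $\rho$ is an involution. So Lemma~\ref{lem:limit} applies in both cases. Since $\partial Q$ has area zero, dominated convergence gives $|P_\ve|\to|Q\cap\rho(Q)|\le2/3$ along the subsequence. As $|P_\ve|\ge2/3$ throughout, we conclude that $|P_\ve|\to2/3$.
\end{proof}

Theorem~\ref{thm:main} now follows from Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\begin{thebibliography}{10}

\bibitem{Bes} A. S. Besicovitch, Measure of asymmetry of convex curves, \emph{J. London Math. Soc.} \textbf{23} (1948), 237--240.

\bibitem{BM} A. B. Buda and K. Mislow, On a measure of axiality for triangular domains, \emph{Elem. Math.} \textbf{46}(3) (1991), 65--73.

\bibitem{Cho} C.-Y. Choi, Finding the largest inscribed axially symmetric polygon for a convex polygon, Master's thesis, Korea Advanced Institute of Science and Technology, 2006.

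\bibitem{GMSW} R. Goenka, K. Moore, W. R. Sun, and E. P. White, Axial symmetry in convex bodies, \emph{Pacific J. Math.} \textbf{341}(2) (2026), 275--303. Statement numbers and descriptions of proofs refer to the preprint, arXiv:2309.12597.

\bibitem{Gru} B. Gr\"unbaum, Measures of symmetry for convex sets, in \emph{Convexity}, Proc. Sympos. Pure Math., Vol. VII, Amer. Math. Soc., Providence, RI, 1963.

\bibitem{Kra} F. Krakowski, Bemerkung zu einer Arbeit von W. Nohl, \emph{Elem. Math.} \textbf{18} (1963), 60--61.

\bibitem{Las} M. Lassak, Approximation of convex bodies by axially symmetric bodies, \emph{Proc. Amer. Math. Soc.} \textbf{130}(10) (2002), 3075--3084; erratum, \textbf{131} (2003), 2301.

\bibitem{Noh} W. Nohl, Die innere axiale Symmetrie zentrischer Eibereiche der euklidischen Ebene, \emph{Elem. Math.} \textbf{17} (1962), 59--63.

\bibitem{Rad} K. Radziszewski, Sur un probl\`eme extr\'emal relatif aux figures inscrites et circonscrites aux figures convexes, \emph{Ann. Univ. Mariae Curie-Sk\l{}odowska Sect. A} \textbf{6} (1952), 5--18.

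\bibitem{Sch} R. E. Schwartz, Rectangle coincidences and sweepouts, preprint, 2018, arXiv:1809.03070.

\end{thebibliography}
\end{document}
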